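# Short proofs that bootstrap percolation difficulty is computable and NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartarsky and Mezei proved that the difficulty of a critical two-dimensional bootstrap percolation model is computable, and that computing it is NP-hard. We give short, self-contained proofs of both results. Our algorithm needs no advance bound on where the initial infections lie, because each round computes the search radius for the next. Our reduction produces a model whose difficulty equals the optimum of a given Set Cover instance, so it also gives hardness of approximation. A separate final section recovers the known bound on the running time.

## 1. Introduction

An *update family* $\mathcal U$ is a finite collection of finite subsets of $\mathbb Z^2\setminus\{0\}$, called *rules*. We call the elements of the rules *rule sites*. Starting from a set $A\subseteq\mathbb Z^2$ of infected sites, at each step we infect every site $z$ such that $z+U$ is already infected for some $U\in\mathcal U$. The set of eventually infected sites is denoted by $[A]$. We call $A$ *closed* if $[A]=A$. Thus $[A]$ is the smallest closed set containing $A$.

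For $u\in S^1$, let $\mathbb H_u=\{z\in\mathbb Z^2:\langle z,u\rangle<0\}$. The direction $u$ is *stable* if no rule is contained in $\mathbb H_u$. The family is *critical* if every open semicircle contains a stable direction and some semicircle contains only finitely many.

The *difficulty* $\alpha(u)$ is $0$ if $u$ is unstable, and $\infty$ if $u$ is a non-isolated stable direction. For an isolated stable direction,
$$\alpha(u)=\min\big\{|Z| : Z\subseteq \mathbb Z^2\setminus\mathbb H_u,\ \ [\mathbb H_u\cup Z]\setminus\mathbb H_u\text{ is infinite}\big\}.$$
The difficulty of the family is
$$\alpha(\mathcal U)=\inf_C\ \sup_{u\in C}\alpha(u),$$
where $C$ ranges over open semicircles.

Distances are measured in the sup norm. We write $d$ for the largest norm of a rule site, and put $D=2d$.

### Previous results

This framework is due to Bollobás, Smith and Uzzell [3]. Bollobás, Duminil-Copin, Morris and Smith [2] introduced the difficulty. They showed that the critical probability of a critical family on the $n\times n$ torus is $(\log n)^{-1/\alpha(\mathcal U)+o(1)}$. Hartarsky and Mezei [6] proved the following two theorems.

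**Theorem A.** *There is an algorithm which, given a critical update family $\mathcal U$, computes $\alpha(\mathcal U)$.*

**Theorem B.** *Computing $\alpha(\mathcal U)$ for critical update families is NP-hard.*

They remark that their algorithm runs in time $|\mathcal U|^2\,2^{(1+o(1))D^2}$. They also report that Balister, Bollobás, Morris and Smith obtained Theorem A independently. The corresponding exponents in higher dimensions are in general uncomputable; see the discussion in [1]. The proofs in [6] are the only published proofs of Theorems A and B that I know.

### What is new

**Computability.** The proof in [6] first confines an optimal set $Z$ to an explicit region. This takes a one-dimensional lemma, angle estimates for a chosen set of stable directions, the covering algorithm of [3], an induction over translates of $Z$, and an analysis of the gaps in two projections of $Z$.

Our proof (Section 3) omits this confinement. Once we know how far sets of fewer than $k$ sites spread, only finitely many sets of $k$ sites need to be tested. The tests in turn tell us how far sets of $k$ sites spread. Each test is finite by one application of the pigeonhole principle.

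**Hardness.** The reduction in [6] uses a rigid gadget that every optimal set must contain. The proof then controls the position of the gadget and the order of the infections. Our reduction (Section 4) has no such gadget: each chosen set is represented by one site. The lower bound examines a single application of a rule. We obtain the following sharper form of Theorem B.

**Theorem B′.** *From a Set Cover instance with optimum $\tau$, one can construct in polynomial time a critical family $\mathcal U$ with $\alpha(\mathcal U)=\tau$. This holds even if coordinates are written in unary.*

Consequently, unless P = NP, the difficulty has no polynomial-time constant-factor approximation. This answers Question 1 of [6] negatively for constant factors.

**Running time.** Section 5 shows that the quantitative remark in [6] is not lost. It is not needed for Theorems A and B.

**Theorem C.** *With a sharper stopping rule, the algorithm of Section 3 runs in time $|\mathcal U|\,2^{D^2/2+O(D\log D)}$.*

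**Credit.** The pigeonhole argument is a version for strips of the one used on a line in [6]. The choice of Set Cover is also from [6]. Our induction on $|Z|$ makes effective the argument in [2] that sets of fewer than $\alpha(u)$ sites spread a bounded distance. Section 5 uses the covering idea of [3] and the row-shifting idea of [6], and proves what it needs of both. The only results used without proof are the hardness results for Set Cover.

## 2. Preliminaries

Let $\mathcal U$ be critical. Let $r$ be the largest norm of a rule site in the coordinates in use. Initially $r=d$, but we will change basis below.

**(F1)** *If $v$ is stable, then $\{z\in\mathbb Z^2:\langle z,v\rangle\le c\}$ is closed for every $c\in\mathbb R$. Hence so is any intersection of such sets.*

Indeed, a rule that infects a site outside this half-plane from inside it must lie in $\mathbb H_v$.

**(F2)** *If $A$ and $B$ are closed, and $A\setminus B$ and $B\setminus A$ are more than $2r$ apart, then $A\cup B$ is closed.*

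Indeed, a translated rule inside $A\cup B$ misses $A\setminus B$ or $B\setminus A$, so it lies in $B$ or in $A$.

**(F3)** *If $Z$ is finite, then $[Z]$ is finite.*

For large $c$, the convex set $\{z\in\mathbb R^2:\langle z,v\rangle\le c\text{ for all stable }v\}$ contains $Z$, and so contains $[Z]$ by (F1). It contains no ray, because every open semicircle contains a stable direction. It is therefore bounded.

### Reduction to one direction

Let $Q$ be the set of directions of the nonzero integer vectors in $[-d,d]^2$. It cuts $S^1$ into $O(D^2)$ open arcs, each shorter than $\pi$. For each rule site $z$, the sign of $\langle z,v\rangle$ is constant as $v$ ranges over an arc. So each arc is entirely stable or entirely unstable, and testing one integer vector decides which. In particular, all isolated stable directions lie in $Q$, and we can find them.

We have $Q=-Q$. Rotating an open semicircle until its endpoints first reach $Q$ makes it meet no new arc and no new point of $Q$. So only the finitely many semicircles with endpoints in $Q$ matter in the definition of $\alpha(\mathcal U)$. It therefore suffices to compute $\alpha(u)$ for a given isolated stable direction $u$.

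### Coordinates

Let $(p,q)$ be the primitive integer vector in direction $u$, so that $|p|,|q|\le d$. Choose integers $p',q'$ with $|p'|,|q'|\le d$ and $p'q-q'p=1$. Give each $z\in\mathbb Z^2$ the new coordinates
$$x=\langle z,(p',q')\rangle,\qquad y=\langle z,(p,q)\rangle .$$
Then $\mathbb H_u$ becomes $H=\{y<0\}$. Distances grow by a factor of at most $D$, so $r\le D^2/2$. The site $t(q,-p)$ becomes $(t,0)$, so rule sites in row $0$ still satisfy $|x|\le d$.

**(F4)** $\alpha(u)\le d$.

An arc adjacent to $u$ is unstable, so some rule $U$ lies in $\mathbb H_v$ for all $v$ in that arc. Hence $U\subseteq\{y\le0\}$, and the sites of $U$ in row $0$ all lie on one side of the origin. Using this rule, $H$ and $d$ consecutive sites of row $0$ infect a half-line.

## 3. Proof of Theorem A

A *seed set* is a finite set $Z\subseteq\mathbb Z^2\setminus H$. Write $\overline Z=[H\cup Z]\setminus H$. The *spread* of $Z$ is
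$$\sup_{z\in\overline Z}\operatorname{dist}(z,Z),$$
and the empty set has spread $0$. The spread is finite exactly when $\overline Z$ is finite.

### Testing one seed set

**Lemma 1.** *Let $Z\subseteq\{x\le b\}$ be a seed set with $\overline Z$ finite. Suppose that the sites of $\overline Z$ with $x>b$ lie in rows $0,\dots,h-1$, and that every rule site with $|y|<h$ has $|x|\le w$. Then*
$$\overline Z\subseteq\{x\le b+r+2^{wh}\}.$$

*Proof.* For each integer $t\ge b+r$, consider the window
$$W_t=\overline Z\cap\big((t-w,t]\times[0,h)\big).$$
A site of $\overline Z$ with $x>t$ is not in $Z$, so it is infected by a rule. Each site used to infect it lies to the right of column $b$. By the hypotheses, each such site lies in $H$, or in $W_t$, or to the right of column $t$. Induction on the infection time gives
$$\overline Z\cap\{x>t\}\subseteq\overline{W_t}.$$

A window has at most $2^{wh}$ possible patterns. So there are $s<t$ in $[b+r,\ b+r+2^{wh}]$ with $W_t=W_s+(t-s,0)$. Suppose a rightmost site $z$ of $\overline Z$ lies to the right of column $s$. Then $z\in\overline{W_s}$, and so
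$$z+(t-s,0)\in\overline{W_t}\subseteq\overline Z.$$
This contradicts the choice of $z$. ∎

Let $[a,b]\times[0,h)$ be the smallest box of this form, with integer parameters, that contains a nonempty seed set $Z$. Define
$$B(Z)=[a-L,\ b+L]\times[0,h),\qquad L=r+2^{rh}.$$
By (F1), $\overline Z$ lies in rows $0,\dots,h-1$. Lemma 1 with $w=r$, together with its mirror image, shows that $\overline Z\subseteq B(Z)$ whenever $\overline Z$ is finite. In particular,
$$|Z|<\alpha(u)\quad\Longrightarrow\quad\overline Z\subseteq B(Z).\tag{$*$}$$

To *test* $Z$, run the process from $H\cup Z$ until it either stops or infects a new site outside $B(Z)$. In the second case we say that $Z$ *escapes*. The test is a finite computation: $B(Z)$ is finite, and each new infection lies within distance $r$ of an infected site outside $H$.

If $Z$ escapes, then $\alpha(u)\le|Z|$ by $(*)$. Otherwise the test finds $\overline Z$, and hence the spread of $Z$.

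### Finitely many tests suffice

**Lemma 2.** *Let $k\ge1$ and $\rho\ge0$ be given integers such that all seed sets of size less than $k$ have spread at most $\rho$. Then one can compute a finite list of seed sets of size $k$ with the following property: every seed set of size $k$ either has spread at most $\rho$ or has the same spread as a listed set.*

*Proof.* Put $\ell=2k(\rho+r)$, and let $Z$ be a seed set of size $k$.

Suppose first that $Z$ lies in no translate of $[0,\ell]^2$. Then its projection on one of the axes has a gap longer than $2\rho+2r$. This gap splits $Z$ into two smaller sets $Z'$ and $Z''$, and $\overline{Z'}$ and $\overline{Z''}$ are more than $2r$ apart. By (F2), $\overline Z=\overline{Z'}\cup\overline{Z''}$. So $Z$ has spread at most $\rho$.

Otherwise $Z=Y+(a,t)$, where $t\ge0$ and $Y$ is one of the finitely many $k$-subsets of $\{0,\dots,\ell\}^2$. The spread does not depend on $a$. By (F3), we can compute $[Y]$ by running the process from $Y$ alone. Let $t_Y\ge0$ be the least integer such that $[Y]+(0,t_Y)$ is more than $2r$ away from $H$. For $t\ge t_Y$, (F2) gives $\overline Z=[Y]+(a,t)$, so the spread is the same as for $t=t_Y$.

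It therefore suffices to list the sets $Y+(0,t)$ with $0\le t\le t_Y$. ∎

### The algorithm

> Set $\rho=0$. For $k=1,2,\dots$, test every set in the list given by Lemma 2. If one escapes, output $k$ and stop. Otherwise replace $\rho$ by the maximum of $\rho$ and the spreads just found, and continue.

By Lemma 2 and induction, at the start of round $k$ all seed sets of size less than $k$ have spread at most $\rho<\infty$. So round $k$ is reached only if $k\le\alpha(u)$, and the algorithm halts by (F4). When it outputs $k$, a set of size $k$ has escaped, so also $\alpha(u)\le k$. The output is therefore $\alpha(u)$. This proves Theorem A. ∎

## 4. Proof of Theorems B and B′

An instance of Set Cover consists of a set $A$ with $n\ge1$ elements and subsets $S_1,\dots,S_m$ whose union is $A$. Its optimum $\tau$ is the least number of these subsets that cover $A$. Computing $\tau$ is NP-hard [7].

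Label the elements of $A$ by the integers $a_j=j+2nj^2$ for $0\le j<n$. This is a Sidon set in the style of Erdős and Turán [5]. A nonzero difference
$$a_i-a_j=(i-j)\big(1+2n(i+j)\big)$$
determines $i-j$ by reduction modulo $2n$, and then determines $i+j$. Hence
$$|A\cap(A+t)|\le1\qquad\text{for all }t\ne0.\tag{1}$$
Note that $0\in A$ and $N:=\max A<2n^3$.

Let $\mathcal U$ consist of the rules
$$
\begin{aligned}
R_{i,s}&=\big(A\times\{-1\}\big)\cup\{(-s,i)\} &&\text{for } 1\le i\le m,\ s\in S_i,\\
G_t&=\{(0,-1)\}\cup\big((A-t)\times\{0\}\big) &&\text{for } t\in\{-1,\dots,N+1\}\setminus A.
\end{aligned}
$$
This family can be written down in polynomial time, even in unary. We again write $H=\{y<0\}$ and $\overline Z=[H\cup Z]\setminus H$.

When $H$ is infected, the rules have two effects.

* Through the rules $R_{i,s}$, a site $(x,i)$ with $1\le i\le m$ infects $(x+S_i)\times\{0\}$.
* Through the rules $G_t$, the set $A\times\{0\}$ infects $\{-1,\dots,N+1\}\times\{0\}$. This contains $(A\pm1)\times\{0\}$, so by repetition the whole row becomes infected.

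**The family is critical.** Every rule contains $(0,-1)$, so every direction $v$ with $v_2\le0$ is stable. No rule lies in $H$, so $u=(0,1)$ is stable. Every other direction is made unstable by $G_{-1}$ (if $v_1<0$) or by $G_{N+1}$ (if $v_1>0$).

Thus the upper open semicircle contains exactly one stable direction, namely $u$. Every other open semicircle contains an interval of stable directions. So $\mathcal U$ is critical and $\alpha(\mathcal U)=\alpha(u)$.

**Upper bound.** Suppose the sets $S_i$ with $i\in I$ cover $A$. Then the sites $(0,i)$ with $i\in I$ infect $A\times\{0\}$, and hence all of row $0$. So $\alpha(u)\le\tau$.

**Lower bound.** Let $Z$ be a seed set with $\overline Z$ infinite. For $z=(x,i)\in Z$, put
$$F_z=\{z\}\cup\big((x+S_i)\times\{0\}\big),$$
where $S_i=\varnothing$ if $i\notin\{1,\dots,m\}$. Let $F=\bigcup_{z\in Z}F_z$.

The set $F$ is finite and contains $Z$, so $H\cup F$ is not closed. Hence $p+U\subseteq H\cup F$ for some rule $U$ and some site $p\notin H\cup F$.

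We cannot have both $p=(x,0)$ and $U=R_{i,s}$. In that case $(x-s,i)$ would be a site of $F$ above row $0$, hence a site of $Z$, and this would put $p$ in $F$. In every other case, the horizontal copy of $A$ in $p+U$ lies outside $H$. Therefore
$$(A+c)\times\{y\}\subseteq F\qquad\text{for some }c\in\mathbb Z,\ y\ge0.$$

It follows that the sets $A_z=\{a\in A:(a+c,y)\in F_z\}$, for $z\in Z$, cover $A$. If $y=0$ and $z=(x,i)$ with $1\le i\le m$, then $A_z=A\cap(S_i+x-c)$. This equals $S_i$ if $x=c$, and otherwise has at most one element by (1). In all remaining cases $F_z$ has at most one site in row $y$, so $|A_z|\le1$.

Each $A_z$ is thus contained in one of $S_1,\dots,S_m$, and so $\tau\le|Z|$. Hence $\alpha(\mathcal U)=\tau$, which proves Theorems B′ and B. ∎

For every constant $K\ge1$, it is NP-hard to approximate the optimum of Set Cover within a factor $K$; see [4], which proves a stronger logarithmic bound. By Theorem B′, the same holds for $\alpha(\mathcal U)$.

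## 5. The running time

We return to the setting of Section 3. The only properties of $B(Z)$ used there were that it is a computable finite box and that it satisfies $(*)$. We first find a smaller such box. Put $M=r+2^d$.

**Lemma 3.** *If $|Z|<\alpha(u)$ and $Z\subseteq[a,b]\times[0,h)$, then $\overline Z\subseteq[a-hM,\ b+hM]\times[0,h)$.*

*Proof.* We use induction on $h$. If $h=0$, then $Z$ and $\overline Z$ are empty.

For $h\ge1$, let $Z'=(Z-(0,1))\setminus H$. We have $(H\cup Z)-(0,1)\subseteq H\cup Z'$. So the sites of $\overline Z$ above row $0$ lie in $\overline{Z'}+(0,1)$, and by induction they have $x\le b':=b+(h-1)M$.

Now apply Lemma 1 with $b'$ in place of $b$, with a single row, and with $w=d$. It gives $x\le b'+M=b+hM$ on all of $\overline Z$. The left bound is symmetric, and the height bound is (F1). ∎

From now on, let $B(Z)$ be the box of Lemma 3. It remains to bound the values of $\rho$ that the algorithm finds. The next proof is an extremal form of the covering algorithm of [3].

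**Lemma 4.** *If $Z$ is finite, then every site of $[Z]$ is within distance $D^4|Z|$ of $Z$.*

*Proof.* It suffices to prove the bound $D^3|Z|$ in the original coordinates. Let $T$ be the set of nonzero integer vectors in $[-d,d]^2$ whose directions are stable, and let
$$P=\{z\in\mathbb R^2:\langle z,v\rangle\le2d^2\text{ for all }v\in T\}.$$

Instability is an open condition, so the endpoints of each stable arc from Section 2 are stable. An open semicircle that meets an arc contains one of its endpoints. So every open semicircle contains the direction of a vector in $T$, and $P$ is a bounded polygon. Cramer's rule bounds the coordinates of its vertices by $4d^3$. Thus $P$ contains $[-d,d]^2$ and has diameter at most $D^3$.

Cover $Z$ by as few sets $P_i=c_i+\lambda_iP$ as possible, subject to
$$c_i\in\mathbb R^2,\qquad\lambda_i\ge0,\qquad\sum_i(\lambda_i+1)\le|Z|.$$
Such covers exist, since the singletons form one. Each $P_i$ meets $Z$ and has diameter at most $D^3|Z|$. Its lattice points form a closed set by (F1).

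Suppose a translated rule $z+U$ meets both $P_i$ and $P_j$, where $i\ne j$. Then $z\in P_i+P$ and $z\in P_j+P$. So the set
$$P_i+P_j+P-z=(c_i+c_j-z)+(\lambda_i+\lambda_j+1)P$$
contains both $P_i$ and $P_j$. Replacing them by this set preserves $\sum(\lambda_i+1)$, which contradicts minimality.

The lattice points of $\bigcup_iP_i$ therefore form a closed set, and this set contains $[Z]$. ∎

**Lemma 5.** *Every seed set $Z$ with $|Z|<\alpha(u)$ has spread at most $D^{O(1)}2^d$, where the implied constant is absolute.*

*Proof.* Put $g=D^4d+2r$ and $h=dg$. By (F4), $|Z|<d$. So $Z$ misses one of the bands $\{ig\le y<(i+1)g\}$ with $0\le i<d$. Let $Z^-$ and $Z^+$ be the parts of $Z$ below and above this band.

By (F1), $[H\cup Z^-]\subseteq\{y<ig\}$. By Lemma 4, $[Z^+]$ lies within distance $D^4d$ of $Z^+$, and hence in $\{y\ge ig+2r\}$. So (F2) gives $\overline Z=\overline{Z^-}\cup[Z^+]$.

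Cut $Z^-$ into parts at every gap longer than $2hM+2r$ between consecutive $x$-coordinates. Apply Lemma 3 to each part, with height $h$ and the smallest possible interval $[a,b]$. The resulting boxes are pairwise more than $2r$ apart, so by (F2) they cover $\overline{Z^-}$. Every site in these boxes is within distance $hM+r$ of $Z^-$.

Since $D^4d\le h$, the spread of $Z$ is at most $hM+r=D^{O(1)}2^d$. ∎

*Proof of Theorem C.* The algorithm has $\alpha(u)\le d$ rounds. By Lemma 5, in each round $\rho$ and $\ell$ are at most $D^{O(1)}2^d$. So the number of sets $Y$ in Lemma 2 is at most
$$(\ell+1)^{2d}\le2^{D^2/2+O(D\log D)}.$$

By Lemma 4, both $|[Y]|$ and $t_Y$ are at most $D^{O(1)}$. For each listed set $Z$, the box $B(Z)$ has $2^{O(D)}$ sites. All computations for one set $Y$ therefore take time $|\mathcal U|\,2^{O(D)}$.

Finally, there are $O(D^2)$ isolated stable directions, and the reduction in Section 2 takes time $|\mathcal U|\,D^{O(1)}$. The total time is $|\mathcal U|\,2^{D^2/2+O(D\log D)}$. ∎

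## References

1. P. Balister, B. Bollobás, R. Morris and P. Smith, *Universality for monotone cellular automata*, arXiv:2203.13806.
2. B. Bollobás, H. Duminil-Copin, R. Morris and P. Smith, *Universality for two-dimensional critical cellular automata*, Proc. London Math. Soc. 126 (2023); arXiv:1406.6680.
3. B. Bollobás, P. Smith and A. Uzzell, *Monotone cellular automata in a random environment*, Combin. Probab. Comput. 24 (2015), 687–722; arXiv:1204.3980.
4. I. Dinur and D. Steurer, *Analytical approach to parallel repetition*, Proc. 46th ACM Symposium on Theory of Computing (2014), 624–633.
5. P. Erdős and P. Turán, *On a problem of Sidon in additive number theory, and on some related problems*, J. London Math. Soc. 16 (1941), 212–215.
6. I. Hartarsky and T. R. Mezei, *Complexity of two-dimensional bootstrap percolation difficulty: algorithm and NP-hardness*, SIAM J. Discrete Math. 34 (2020), 1444–1459; arXiv:1809.01525.
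7. R. M. Karp, *Reducibility among combinatorial problems*, in Complexity of Computer Computations, Plenum (1972), 85–103.
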